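\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Linear equations for the umbilical submanifolds of $\Hy^k\times\Sf^{n-k+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Jimenez and Tojeiro: the substantial codimension $p$ of an umbilical submanifold of $\Hy^k\times\Sf^{n-k+1}$ is at most $\min\{k+1,n-k+2\}$, and for each possible $p$ the congruence classes form precisely a $p$-parameter family. The proof rests on the Gauss formula and the spectral theorem, and needs neither a conformal model nor a previous classification of umbilical or totally geodesic submanifolds. It also gives, in every codimension, the exact range of the parameters and $p$ linear equations for a representative of each class.
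\end{abstract}

\maketitle

\section{Introduction}

A submanifold $M$ of a Riemannian manifold is called \emph{umbilical} when its second fundamental form satisfies $\alpha(X,Y)=\ip{X}{Y}H$ for some normal vector field $H$, which is then its mean curvature vector. It is \emph{substantial} when no totally geodesic submanifold of positive codimension contains it. We say that $M$ has \emph{substantial codimension} $p$ if it is substantial and has codimension $p$.

Products of space forms have a special place in this subject, since Nikolayevsky \cite{Ni} reduced to them the study of umbilical submanifolds of symmetric spaces. Umbilical hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$ were treated in \cite{st}, \cite{vv} and \cite{ls}, and arbitrary codimension in $\Sf^n\times\R$ in \cite{mt2}. Products whose curvatures have nonzero sum are the subject of \cite{mt1} and \cite{ot}.

The conformally flat products $\Hy^k\times\Sf^{n-k+1}$ were settled by Jimenez and Tojeiro (Corollary 14 and Theorem 15 of \cite{jt}). They proved that the substantial codimension $p$ is at most $\min\{k+1,n-k+2\}$, and that there is precisely a $p$-parameter family of congruence classes with substantial codimension $p$. Their argument passes to the conformal model $\R^{n+1}\setminus\R^{k-1}$, where it uses the classification of the umbilical submanifolds of Euclidean space and determines all the totally geodesic submanifolds of the model. It then translates both into Lorentzian linear algebra by Moebius geometry, and compares two subspaces through an extension lemma for Gram matrices.

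In this article we prove their theorem without leaving the product, regarded as a submanifold of Lorentz space $\Le^{n+3}$. The main point is that the linear span of an umbilical submanifold can be read off at any one of its points $(x,y)$: it is generated by the position vector, the tangent space and $H+x$. This shows that the submanifold is given by linear equations. The same fact, with $H=0$, tells us when it is substantial. One diagonalization of the equations then solves the congruence problem.

Several ingredients are known. The description by linear sections, the criterion for being substantial and, up to a change of variable, the invariants are those of \cite{jt}; we prove them anew. The subspace just mentioned represents the classical central sphere of a submanifold (see \cite{bl}, \cite{bs}), and the constancy of that sphere is a classical way of recognizing umbilicity. Formula \eqref{gauss} below appears for hypersurfaces in \cite{jt2}. The diagonalization is the method of stationary angles, by which Sulanke \cite{su} obtained invariants and adapted bases for pairs of spheres in Moebius geometry. None of these works is needed to follow the proof.

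The article is organized as follows. Section 2 fixes the notation. In Section 3 we compute the span (Proposition \ref{span}), prove a converse (Proposition \ref{section}) and deduce the bound on the codimension (Corollary \ref{bound}). Section 4 contains the classification (Theorem \ref{main}), with explicit representatives, which were listed in \cite{jt} for $p\leq 2$. We end by computing the parameters from data at a single point (Corollary \ref{point}) and by writing out two special cases.

\section{Preliminaries}

Let $n\geq 2$ and $1\leq k\leq n$ (for $k=n+1$, see Remark \ref{rem}). Submanifolds are connected and immersed, and are identified with their images. They have codimension $p\geq 1$ and, because every curve is umbilical, dimension $m=n+1-p\geq 2$.

Write $\Le^{n+3}=W_1\oplus W_2$, with $W_1=\Le^{k+1}$ and $W_2=\R^{n-k+2}$, and let $u=u'+u''$ be the corresponding decomposition of a vector. We use orthonormal coordinates $x_0,\dots,x_k$ on $W_1$, with $x_0$ time-like, and $y_1,\dots,y_{n-k+2}$ on $W_2$. Then
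$$
P:=\Hy^k\times\Sf^{n-k+1}=\{z=x+y\in W_1\oplus W_2:\ \ip{x}{x}=-1,\ x_0>0,\ \ip{y}{y}=1\}.
$$
At each point of $P$ we have $T_zP=\{x,y\}^\perp$, $\ip{z}{z}=0$ and $\ip{x}{z}=-1$. The second fundamental form of $P$ in $\Le^{n+3}$ is
$$
\ip{X'}{Y'}x-\ip{X''}{Y''}y=\ip{X}{Y}x-\ip{X''}{Y''}z .
$$
Hence, if $D$ is the flat connection of $\Le^{n+3}$, the Gauss formula of a submanifold $M\subset P$ reads
\begin{equation}\label{gauss}
D_XY=\nabla_XY+\alpha(X,Y)+\ip{X}{Y}x-\ip{X''}{Y''}z ,
\end{equation}
where $\alpha$ is the second fundamental form of $M$ in $P$. We denote by $M^\perp$ the space of vectors of $\Le^{n+3}$ that are orthogonal to every point of $M$.

The isometry group of $P$ is the group $G$ of linear isometries of $\Le^{n+3}$ that preserve $W_1$, $W_2$ and $\Hy^k$. Indeed, the Ricci tensor has the distinct eigenvalues $1-k$ and $n-k$ on the two factors, so the differential of an isometry respects the splitting. The isometry therefore agrees to first order at a point with an element of $G$, and so coincides with it.

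\section{The linear span of an umbilical submanifold}

\subsection{Umbilical submanifolds as linear sections}

We begin with the formula for the span.

\begin{proposition}\label{span}
Let $M\subset P$ be umbilical with codimension $p$. For every $z=x+y\in M$, the linear span of $M$ in $\Le^{n+3}$ is
$$
L_z=\R z\oplus T_zM\oplus\R(H+x).
$$
In particular, $M^\perp$ is space-like and has dimension $p$.
\end{proposition}

\begin{proof}
Put $\eta=H+x$. The vectors $z$ and $\eta$ are orthogonal to $T_zM$ and span a Lorentzian plane, since $\ip{z}{z}=0$ and $\ip{z}{\eta}=-1$. Thus $L_z$ is Lorentzian of dimension $m+2$.

Let $E\subset L$ be the subbundle with fibers $\R z\oplus T_zM$. By \eqref{gauss},
\begin{equation}\label{mod}
D_XY-\ip{X}{Y}\eta\in E .
\end{equation}
Since also $D_Xz=X$, derivatives of sections of $E$ lie in $L$. Given a local unit tangent field $X$, choose a unit tangent field $Y\perp X$, which is possible as $m\geq2$. By \eqref{mod}, both $D_YY-\eta$ and $D_XY$ are sections of $E$. Therefore, modulo $L$,
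$$
D_X\eta\equiv D_XD_YY=D_Y(D_XY)+D_{[X,Y]}Y\equiv 0 .
$$
So $L$ is parallel, that is, $L_z$ is a fixed subspace, and it contains $M$. On the other hand, the span of $M$ contains $z$ and its derivatives, hence $E$ and, by \eqref{mod}, also $\eta$.
\end{proof}

The next result is the converse, in the case that we need.

\begin{proposition}\label{section}
Let $V\subset\Le^{n+3}$ be a space-like subspace of dimension $p$, $1\leq p\leq n-1$, with $V\cap W_2=\{0\}$. Then $M=P\cap V^\perp$ is a complete, connected, umbilical submanifold with codimension $p$, and $M^\perp=V$.
\end{proposition}

\begin{proof}
The map $z\mapsto\R z$ is a homeomorphism of $P$ onto the set of light-like lines not contained in $W_1$. The light-like lines of $V^\perp$ form a round sphere $\Sf^m$. Those that lie in $V^\perp\cap W_1=(V\oplus W_2)^\perp$, a space of dimension $k+1-p\leq m$, form a subsphere of dimension at most $m-2$, a point or the empty set. Hence $M$ is nonempty and connected.

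Let $z\in M$ and $v\in V$. Write $v=\xi+ax+by$ with $\xi\in T_zP$. Then $0=\ip{v}{z}=b-a$, so
\begin{equation}\label{lift}
v=\xi+az\quad\mbox{and}\quad \ip{\xi}{\xi}=\ip{v}{v}.
\end{equation}
Now $\xi$ is the gradient at $z$ of the function $\ip{\,\cdot\,}{v}$ on $P$, and it is nonzero if $v\neq 0$. Thus $M$ is a closed, hence complete, submanifold with codimension $p$, and $v\mapsto\xi$ is an isometry of $V$ onto its normal space $N_zM$. The inner product of \eqref{gauss} with $v$ gives
\begin{equation}\label{umb}
\ip{\alpha(X,Y)}{\xi}=a\ip{X}{Y},
\end{equation}
so $M$ is umbilical. Finally, $V\subset M^\perp$, and the dimensions agree by Proposition \ref{span}.
\end{proof}

\subsection{The substantial codimension}

Applying Proposition \ref{span} to a totally geodesic submanifold yields the following criterion.

\begin{proposition}\label{subst}
An umbilical submanifold $M\subset P$ is substantial if and only if $V=M^\perp$ satisfies $V\cap W_1=V\cap W_2=\{0\}$.
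\end{proposition}

\begin{proof}
A nonzero $v\in V\cap W_i$ is space-like. Then $M$ lies in a component of $P\cap v^\perp$, which is a totally geodesic $\Hy^{k-1}\times\Sf^{n-k+1}$ or $\Hy^k\times\Sf^{n-k}$.

Conversely, let $M$ lie in a totally geodesic submanifold $\Sigma$ of positive codimension. By Proposition \ref{span} there is a nonzero $v\in\Sigma^\perp$ and, since $H=0$ on $\Sigma$, it is orthogonal to both $x+y$ and $x$ whenever $x+y\in\Sigma$. Hence $\ip{v'}{x+y}=\ip{v}{x}=0$. It follows that $v'$ and $v''=v-v'$ belong to $\Sigma^\perp\subset V$, and one of them is nonzero.
\end{proof}

The criterion says that $V$ projects injectively into both $W_1$ and $W_2$. This proves the first half of the theorem of Jimenez and Tojeiro.

\begin{corollary}\label{bound}
If an umbilical submanifold of $P$ has substantial codimension $p$, then $p\leq\min\{k+1,n-k+2\}$.
\end{corollary}

\section{The congruence problem}

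\subsection{The normal form}

Fix $p$ with $1\leq p\leq n-1$ and $p\leq\min\{k+1,n-k+2\}$. Let $\Delta_p$ be the set of all $\mu\in\R^p$ such that
$$
\mu_1\geq\cdots\geq\mu_p>-1,\qquad \mu_i>0\ \mbox{ for } i<p,\qquad \mu_p<0\ \mbox{ if } p=k+1 .
$$
This is a convex subset of $\R^p$ with nonempty interior. For $\mu\in\Delta_p$, define $M_\mu\subset P$ by the $p$ equations
\begin{equation}\label{normal}
y_i=\sqrt{\mu_i}\,x_i\quad(1\leq i<p),\qquad
y_p=\begin{cases}
\sqrt{\mu_p}\,x_p&\mbox{if }\mu_p>0,\\
x_0+x_p&\mbox{if }\mu_p=0,\\
\sqrt{-\mu_p}\,x_0&\mbox{if }\mu_p<0.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Each $M_\mu$, $\mu\in\Delta_p$, is a complete umbilical submanifold of $\Hy^k\times\Sf^{n-k+1}$ with substantial codimension $p$. Every umbilical submanifold $M$ with substantial codimension $p$ is congruent to an open subset of $M_\mu$ for exactly one $\mu\in\Delta_p$, and to all of $M_\mu$ if $M$ is complete. Thus the congruence classes form precisely a $p$-parameter family, indexed by $\Delta_p$.
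\end{theorem}

\begin{proof}
On a subspace $V$ with $V\cap W_1=\{0\}$, the form $\ip{u''}{v''}$ is positive definite. Call the \emph{spectrum} of $V$ the list of eigenvalues of the form $\ip{u'}{v'}$ with respect to it, in nonincreasing order. The spectrum is invariant under $G$.

\emph{The examples.} Equations \eqref{normal} have the form
\begin{equation}\label{diag}
\ip{y}{e_i}=\ip{x}{b_i},\qquad 1\leq i\leq p,
\end{equation}
where the $e_i\in W_2$ are orthonormal, the $b_i\in W_1$ are linearly independent and $\ip{b_i}{b_j}=\mu_i\delta_{ij}$. So $M_\mu=P\cap V_\mu^\perp$, where $V_\mu$ is spanned by the orthogonal vectors $e_i-b_i$, of squared lengths $1+\mu_i>0$. This subspace is space-like, meets $W_1$ and $W_2$ trivially, and has spectrum $\mu$. The first assertion and the equality $M_\mu^\perp=V_\mu$ follow from Propositions \ref{section} and \ref{subst}.

\emph{Reduction to an example.} Let $M$ be umbilical with substantial codimension $p$. By Propositions \ref{span} and \ref{subst}, $V=M^\perp$ is space-like, has dimension $p$ and meets $W_1$ and $W_2$ trivially. Let $\mu$ be its spectrum. By the spectral theorem, $V$ has a basis $e_i-b_i$, $1\leq i\leq p$, with $e_i\in W_2$ orthonormal, $b_i\in W_1$ and $\ip{b_i}{b_j}=\mu_i\delta_{ij}$. Then $M$ satisfies \eqref{diag}. We have $\mu_i>-1$ because $V$ is space-like, and the $b_i$ are independent because $V\cap W_2=\{0\}$. Lorentz space contains no negative semidefinite plane, so $\mu_i>0$ for $i<p$.

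Choose new orthonormal coordinates with $y_i=\ip{y}{e_i}$ for $i\leq p$ and $\sqrt{\mu_i}\,x_i=\ip{x}{b_i}$ for $i<p$. It remains to choose $x_0,x_p,\dots,x_k$ on the Lorentzian space $U=W_1\cap\{b_1,\dots,b_{p-1}\}^\perp$, which contains $b_p\neq0$. If $p=k+1$, then $U$ is a time-like line and $\mu_p<0$; hence $\mu\in\Delta_p$ in all cases. The orthogonal group of $U$ is transitive on the nonzero vectors of a given squared length, so we can make $\ip{x}{b_p}$ equal to the right-hand side of the last equation in \eqref{normal}. Thus \eqref{diag} becomes \eqref{normal}. Reversing the signs of all coordinates does not alter these equations, so we may assume that $x_0>0$ on $\Hy^k$. The change of coordinates is then an element of $G$ that takes $M$ into $M_\mu$. The resulting map $M\to M_\mu$ is a local isometry, so it is open, and it is onto if $M$ is complete.

\emph{Uniqueness.} If $\Phi\in G$ takes $M$ into $M_\nu$, $\nu\in\Delta_p$, then $V_\nu\subset\Phi(M^\perp)$, and both spaces have dimension $p$. Hence $\nu$ is the spectrum of $M^\perp$.
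\end{proof}

\begin{remark}\label{rem}
$(i)$ The representatives can be chosen to depend smoothly on $\mu$. For $p=k+1$ they already do. For $p\leq k$, replace the last equation in \eqref{normal} by
$$
y_p=\tfrac12(1-\mu_p)x_0+\tfrac12(1+\mu_p)x_p ,
$$
which again gives a system \eqref{diag} with $\ip{b_i}{b_j}=\mu_i\delta_{ij}$.

$(ii)$ For $k=n+1$, each component of the product is $\Hy^{n+1}$, and the statement is classical. The substantial umbilical submanifolds are then hypersurfaces, classified by the single parameter $\|H\|>0$.
\end{remark}

\subsection{The invariants at a point}

The class of a submanifold can be found from its tangent space and mean curvature vector at any one point.

\begin{corollary}\label{point}
Let $M$ be congruent to an open subset of $M_\mu$. At every $z\in M$, the quadratic form
$$
Q(\xi)=\|\xi''\|^2+\ip{H}{\xi}^2,\qquad \xi\in N_zM,
$$
has the eigenvalues $(1+\mu_i)^{-1}$, $1\leq i\leq p$.
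\end{corollary}

\begin{proof}
We may take $M=M_\mu$. By \eqref{lift} and \eqref{umb}, the map $\xi\mapsto v=\xi+\ip{H}{\xi}z$ is an isometry of $N_zM$ onto $V_\mu$, and $\|v''\|^2=Q(\xi)$. The basis $e_i-b_i$ diagonalizes both $\|v''\|^2$ and $\ip{v}{v}$, with values $1$ and $1+\mu_i$, respectively.
\end{proof}

These are the eigenvalues of the Gram matrices of the $W_2$-components used in \cite{jt}.

\subsection{The cases $k=1$ and $k=n$}

In both cases the substantial codimension is one or two, the latter for $n\geq3$. Below, $a>0$ and $0<b<1$.

For $k=1$, put $x=(\cosh t,\sinh t)$, so that $P=\R\times\Sf^n$. By Theorem \ref{main}, the substantial umbilical hypersurfaces are, up to congruence, the open subsets of
$$
y_1=a\sinh t,\qquad y_1=e^t\qquad\mbox{or}\qquad y_1=b\cosh t .
$$
In substantial codimension two, the representatives are given by the pair of equations $y_1=a\sinh t$, $y_2=b\cosh t$.

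For $k=n$, put $y=(\cos\theta,\sin\theta)$, so that $P=\Hy^n\times\Sf^1$. The hypersurfaces are represented by
$$
\cos\theta=ax_1,\qquad\cos\theta=x_0+x_1\qquad\mbox{or}\qquad\cos\theta=bx_0 .
$$
In substantial codimension two, the representatives are given by $\cos\theta=ax_1$ together with one of the equations $\sin\theta=cx_2$ ($0<c\leq a$), $\sin\theta=x_0+x_2$ or $\sin\theta=bx_0$.

\end{document}
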